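# A short proof of the twelve-term classification of locally common graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hancock, Král', Krnc and Volec classified graphs $G$ by what the terms of degree at most 12 in $t(G,\frac12+\varepsilon U)+t(G,\frac12-\varepsilon U)$ say about whether $G$ is weakly locally common. Their proof is a long case analysis. We give a short, self-contained proof. Expanding the rooted odd cycle densities in an eigenbasis of $U$ splits the coefficients into pieces whose signs can be tested separately, and the classification becomes a list of four obstructions. For graphs of odd girth $r$, the same proof handles all terms of degree at most $3r+3$.

## 1. Introduction

### 1.1 The problem

Graphs are simple and have no isolated vertices. We write $P_2$ for the path with two edges and $G\cup H$ for a disjoint union. A *kernel* is a bounded symmetric measurable function $U:[0,1]^2\to\mathbb R$, considered up to null sets. Put
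$$t(H,U)=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}U(u_i,u_j)\,du .$$
If $G$ has $m$ edges and $s(H)$ is the number of its subgraphs isomorphic to $H$, then
$$t(G,\tfrac12+\varepsilon U)+t(G,\tfrac12-\varepsilon U)=2^{1-m}\Big(1+\sum_{k=2,4,\dots}(2\varepsilon)^k c_k(U)\Big),$$
where
$$c_k(U)=\sum_{|E(H)|=k}s(H)\,t(H,U).$$

The *sign* of a vector $v$ is the sign of its first non-zero entry, or $0$ if $v=0$. We write $v\succ0$, $v\prec0$ and $v\succeq0$ accordingly. The graph $G$ is *weakly locally common* if $(c_2(U),c_4(U),\dots)\succeq0$ for every kernel $U$. In other words, no fixed perturbation of the random 2-edge-colouring, applied with small enough amplitude, decreases the density of monochromatic copies of $G$.

We work in the more general setting of [2]. For even $\ell\ge4$, an *$\ell$-deck* is a finite multiset of graphs with $\ell$ edges. Now $s(H)$ counts the copies of $H$ in all members of the deck, and $c_k$ is defined by the same formula. The deck is of

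- **Class I** if $(c_2(U),\dots,c_\ell(U))\succ0$ for every $U\ne0$;
- **Class II** if $(c_2(U),\dots,c_\ell(U))\prec0$ for some $U$;
- **Class III** otherwise.

Passing from $G$ to the deck of its $\ell$-edge subgraphs multiplies each $c_k$ with $k\le\ell$ by a positive constant. So $G$ is weakly locally common if this deck is of Class I, and is not if it is of Class II.

### 1.2 Previous results

Forests and graphs of even girth are weakly locally common [3, Section 16.5.3]. Csóka, Hubai and Lovász [1] showed that a graph that is not weakly locally common has two odd cycles that share at most one vertex and whose total length is at most the length of every even cycle. They also showed that a triangle and a pentagon sharing a vertex form such a graph.

The strongest result I know is that of Hancock, Král', Krnc and Volec [2, Theorems 18, 23 and 33]. They determined the class of every 8-, 10- and 12-deck with $s(P_2)>0$, in the form of three decision diagrams. Their proof uses seven lemmas to construct kernels and sixteen more to analyse cases. I know of no other proof.

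### 1.3 The theorem

Fix an $\ell$-deck with $s(P_2)>0$. Let $L$ be the length of the shortest even cycle in the deck, and let $L=\ell$ if there is none. Only $c_2,\dots,c_L$ will matter, so **from now on we set $s(H)=0$ whenever $H$ has more than $L$ edges.** Note that $s(H)>0$ implies $s(H')>0$ for every subgraph $H'$ of $H$.

Let $r\ge3$ be an odd integer such that the deck has no odd cycle shorter than $r$. The choice $r=3$ is always allowed. The indices $i,j$ range over the set $I$ of odd integers in $[r,L)$.

Let $D^n_{ij}$ consist of $C_i$ and $C_j$ joined by a path with $n$ edges; for $n=0$ the two cycles share one vertex. Put
$$s^n_{ij}=s(D^n_{ij}),\qquad a_{ij}=s^0_{ij},\qquad b_{ij}=a_{ij}+s(C_i\cup C_j),\qquad X=C_{r+2}\cup D^1_{rr}.$$
The graph $X$ has $3r+3$ edges. For $x\in\mathbb R^I$ let $Q(x)=(Q_2(x),Q_4(x),\dots,Q_L(x))$, where
$$Q_k(x)=\sum_{i\le j,\ i+j\le k}s_{ij}^{\,k-i-j}\,x_ix_j .$$

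**Theorem 1.** *Suppose that $L\le3r+3$. The deck is of Class II if and only if at least one of the following holds.*

- **(a)** *$a_{ii}=0<a_{ij}$ for some $i<j$.*
- **(b)** *$b_{ii}=0<b_{ij}$ for some $i<j$.*
- **(c)** *$Q(x)\prec0$ for some $x$.*
- **(d)** *$b_{r+2,r+2}=0<s(X)$, and some $x$ with $x_r\ne0$ has $Q_k(x)=0$ for all $k<L$.*

*Otherwise the deck is of Class I if it contains an even cycle, and of Class III if it does not.*

With $r=3$ this classifies all decks with $\ell\le12$ and $s(P_2)>0$, so it contains the main theorem of [2]. Section 5 reads off the explicit conditions listed there.

**What is new.** The main contribution is the proof, which treats all orders at once and needs no list of small graphs. Its key step is the decomposition (3) below. The theorem is also more general than that of [2]. For example, it covers 18 terms for triangle-free graphs and 24 terms for graphs of odd girth 7.

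**What is borrowed.** The reduction to balanced kernels and to graphs without even cycles comes from [1]. The idea of prescribing rooted cycle densities through power sums and Rademacher functions comes from [2]; we need only a simpler version of that construction. Both are proved here, and no result of [1] or [2] is used. We use the spectral theorem for compact self-adjoint operators and the standard formula $t(C_k,U)=\sum_m\lambda_m^k$, where $\lambda_m$ are the eigenvalues of $U$ [3, (7.22)]. This formula gives $t(C_L,U)>0$ for $U\neq0$.

## 2. The coefficients of a balanced kernel

Throughout, $c=(c_2(U),\dots,c_L(U))$ and $\mathbf e=(0,\dots,0,1)$. We regard $U$ as an integral operator on $L^2[0,1]$. Since
$$c_2=s(P_2)\,\|U1\|^2+s(K_2\cup K_2)\,\langle1,U1\rangle^2,$$
we have $c\succ0$ unless $U$ is *balanced*, that is, $U1=0$. For the rest of this section let $U$ be balanced.

If $H$ has a vertex of degree one, integrating over that vertex gives $t(H,U)=0$. If $s(H)>0$ and $H\ne C_L$, then $H$ has no even cycle. Each block of such a graph is an edge or an odd cycle, because any other block contains three internally disjoint paths with the same ends, and two of these form an even cycle.

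Call $H$ *relevant* if $s(H)>0$ and $H$ has an even number of edges, minimum degree at least two, and no even cycle. Only $C_L$ and the relevant graphs contribute to $c$. A relevant graph has at least two cycles. If it has exactly two, it is some $C_i\cup C_j$ or $D^n_{ij}$.

### 2.1 Graphs with two cycles

Let $T$ be the contribution to $c$ of the relevant graphs with two cycles. Define the rooted cycle densities
$$f_i(u)=\int U(u,v_1)U(v_1,v_2)\cdots U(v_{i-1},u)\,dv .$$
Choose an orthonormal basis $\phi_0=1,\phi_1,\phi_2,\dots$ of $L^2[0,1]$ with $U\phi_m=\lambda_m\phi_m$, so that $\lambda_0=0$. Expand
$$f_i=y_i+\sum_{m\ge1}x^{(m)}_i\phi_m .$$
Then $t(C_i,U)=y_i$ and $t(D^n_{ij},U)=\langle f_i,U^nf_j\rangle$. Hence
$$T_k=\sum_{i\le j,\ i+j=k}s(C_i\cup C_j)\,y_iy_j+\sum_{i\le j,\ i+j\le k}s^{\,k-i-j}_{ij}\,\langle f_i,U^{k-i-j}f_j\rangle, \tag{1}$$
and similarly
$$t(X,U)=y_{r+2}\sum_{m\ge1}\lambda_m\big(x^{(m)}_r\big)^2. \tag{2}$$

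Define vectors $A(x)$ and $B(x)$, indexed by $k=2,4,\dots,L$, by
$$A_k(x)=\sum_{i\le j,\ i+j=k}a_{ij}x_ix_j,\qquad B_k(x)=\sum_{i\le j,\ i+j=k}b_{ij}x_ix_j .$$
When $\lambda_m\ne0$, put $z^{(m)}_i=\lambda_m^{-i}x^{(m)}_i$. Apply Parseval's identity in (1) and collect the terms belonging to each eigenfunction. This gives the absolutely convergent expansion
$$T_k=B_k(y)+\sum_{m\ge1:\ \lambda_m=0}A_k\big(x^{(m)}\big)+\sum_{m:\ \lambda_m\ne0}\lambda_m^k\,Q_k\big(z^{(m)}\big). \tag{3}$$
The factors $\lambda_m^k$ are positive because $k$ is even. The three kinds of summand correspond to conditions (b), (a) and (c).

**Lemma 2.** *Condition (a) holds if and only if $A(x)\prec0$ for some $x$. Condition (b) holds if and only if $B(y)\prec0$ for some $y$.*

*Proof.* If $a_{ii}=0<a_{ij}$ with $i<j$, take $x_i=1$, $x_j=-1$ and all other coordinates zero. The first non-zero entry of $A(x)$ is $A_{i+j}(x)=-a_{ij}$.

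Suppose that (a) fails and $A(x)\neq0$. Take the least $i$ such that $a_{ij}x_ix_j\ne0$ for some $j\ge i$. Then $a_{ii}x_i^2>0$, and every other non-zero term lies in a position greater than $2i$. So $A(x)\succ0$. The proof for $B$ is identical. ∎

### 2.2 Graphs with more cycles

Among these graphs only $X$ matters. Note that $s(X)>0$ forces $L=3r+3$. Put
$$\tilde c=T+\big(s(X)\,t(X,U)+s(C_L)\,t(C_L,U)\big)\,\mathbf e .$$

**Lemma 3.** *The vectors $c$ and $\tilde c$ agree in all positions $k\le2r+2$. They have the same sign provided that*
$$a_{rr}>0\quad\text{or}\quad a_{r,r+2}=0. \tag{$*$}$$

*Proof.* The difference $c-\tilde c$ is the contribution of the relevant graphs $H\ne X$ with at least three cycles. These have at least $3r>2r+2$ edges, which gives the first claim. For the second claim we may therefore assume that $L>2r+2$ and $T_{2r}=T_{2r+2}=0$. We show that then $t(H,U)=0$ for each such $H$.

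Since $H$ has at most $3r+3$ edges, all its cycles have length $r$, except possibly one of length $r+2$. In particular $b_{rr}>0$. By (1),
$$0=T_{2r}=s(C_r\cup C_r)\,y_r^2+a_{rr}\|f_r\|^2,$$
so $t(C_r,U)=y_r=0$. We may thus assume that no component of $H$ is $C_r$.

Suppose that $a_{rr}>0$. Then $f_r=0$. At least two blocks of $H$ contain at most one cut vertex each. These blocks are cycles, so one of them has length $r$. Integrating over its non-cut vertices produces the factor $f_r$, and so $t(H,U)=0$.

Otherwise $a_{rr}=a_{r,r+2}=0$ by $(*)$, so the cycles of $H$ are vertex-disjoint. Four cycles fit only if $r=3$ and $H$ is four disjoint triangles, which we have excluded. So $H$ has three cycles, and by parity an odd number of bridges. If one cycle has length $r+2$, there is exactly one bridge. It joins two of the cycles and leaves the third as a component, which forces $H=X$, a contradiction.

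So $H$ has three $r$-cycles and one or three bridges. Every component contains at least two cycles, so $H$ is connected and has three bridges. Contracting the cycles gives a tree on four vertices. The vertex that does not come from a cycle has at least two neighbours, so $H$ contains $D^2_{rr}$ and $s^2_{rr}>0$. By (1),
$$0=T_{2r+2}=s^2_{rr}\,\|Uf_r\|^2,$$
so $Uf_r=0$. A leaf of the tree is an $r$-cycle attached by a single bridge. Integrating over this cycle produces the factor $Uf_r$, and so $t(H,U)=0$. ∎

## 3. Test kernels

**Lemma 4.** *For all $x,y\in\mathbb R^I$ and $\lambda\in\{0,1\}$ there are a balanced kernel $U$ and a unit vector $h\perp1$ such that*
$$Uh=\lambda h,\qquad f_i=y_i+x_ih\quad(i\in I),\qquad t(C_L,U)\le3 .$$

*Proof.* For a finite multiset $M$ of reals let $p_n(M)=\sum_{\mu\in M}\mu^n$. We first show that the sums $p_i(M)$, $i\in I$, can be prescribed arbitrarily while $p_L(M)$ is as small as we like. Power sums add under unions, so it suffices to prescribe one $p_i$ and make $p_j=0$ for all $j\in I\setminus\{i\}$.

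Replacing each member $\mu$ of $M$ by one copy of $2\mu$ and $2^j$ copies of $-\mu$ multiplies $p_n$ by $2^n-2^j$ for every odd $n$. Start from $\{1\}$ and do this once for each $j\in I\setminus\{i\}$. Then these $p_j$ vanish and $p_i\ne0$. As $i$ is odd, rescaling gives $p_i$ any desired value. Finally, replace each $\mu$ by $N^i$ copies of $\mu/N$. This keeps the prescribed sums and multiplies $p_L$ by $N^{i-L}$, which tends to $0$ as $N\to\infty$.

Now choose multisets $M_+$ and $M_-$ with
$$2p_i(M_\pm)=y_i\pm x_i-\lambda\quad(i\in I),\qquad p_L(M_\pm)\le1 .$$
Let $\rho_n(u)=(-1)^{\lfloor2^nu\rfloor}$ be the Rademacher functions. Put $h=\rho_1$ and $J_\pm=\{u:h(u)=\pm1\}$. List the members of $M_+$ and $M_-$ together as $\mu_2,\mu_3,\dots$. If $\mu_n$ comes from $M_\pm$, put $\psi_n=\sqrt2\,\rho_n\mathbf 1_{J_\pm}$. The functions $1,h,\psi_2,\psi_3,\dots$ are orthonormal. Hence the finite sum
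$$U(u,v)=\lambda h(u)h(v)+\sum_n\mu_n\psi_n(u)\psi_n(v)$$
is a balanced kernel with $Uh=\lambda h$ and $t(C_L,U)=\lambda+p_L(M_+)+p_L(M_-)\le3$. On $J_\pm$ we have
$$f_i=\lambda^ih^2+\sum_n\mu_n^i\psi_n^2=\lambda+2p_i(M_\pm)=y_i\pm x_i .\qquad∎$$

For this kernel take $\phi_1=h$. Then (2) and (3) give
$$\tilde c=\begin{cases}B(y)+A(x)+\theta\,\mathbf e&\text{if }\lambda=0,\\[2pt] B(y)+Q(x)+\big(s(X)\,y_{r+2}\,x_r^2+\theta\big)\,\mathbf e&\text{if }\lambda=1,\end{cases} \tag{4}$$
where $0\le\theta\le3s(C_L)$. The term with $s(X)$ is omitted when $s(X)=0$.

## 4. Proof of Theorem 1

**Each condition implies Class II.** Let $N$ be large, and apply Lemma 4 with the following parameters.

- For (a), take $\lambda=0$, $y=0$ and $x=Nx'$, where $A(x')\prec0$.
- For (b), take $\lambda=0$, $x=0$ and $y=Ny'$, where $B(y')\prec0$.
- For (c), take $\lambda=1$, $y=0$ and $x=Nx'$, where $Q(x')\prec0$.
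- For (d), take $\lambda=1$, $x$ as in (d), $y_{r+2}=-N$ and all other $y_i=0$. Then $B(y)=0$.

Since $\theta$ is bounded, (4) gives $\tilde c\prec0$ in each case. If $(*)$ holds, then $c\prec0$ by Lemma 3.

If $(*)$ fails, then (a) holds with $(i,j)=(r,r+2)$. Take $x'$ from the proof of Lemma 2 for this pair. The first non-zero entry of $\tilde c$ is then in position $2r+2$, so $c\prec0$ by the first claim of Lemma 3.

**If no condition holds, the deck is not of Class II.** We use the following fact. If a vector is a convergent sum of vectors $\succeq0$, then it is $\succeq0$; and if it vanishes in all positions $k<L$, then so does every summand. To see this, look at the first position in which some summand is non-zero. All summands are non-negative there, so the sum is positive there.

Assume that (a)–(d) all fail, so that $(*)$ holds, and let $U$ be balanced. By Lemma 2 and the failure of (c), equation (3) expresses $T$ as a sum of vectors $\succeq0$. So $T\succeq0$. We claim that also
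$$T+s(X)\,t(X,U)\,\mathbf e\succeq0. \tag{5}$$

Suppose not. Then $s(X)\,t(X,U)\ne0$, so $L=3r+3$. Moreover $T$ vanishes in all positions $k<L$, and hence so does every summand in (3). By (2), $y_{r+2}\ne0$, and some $m$ has $\lambda_m\ne0$ and $z^{(m)}_r\ne0$. This vector $z^{(m)}$ satisfies the last requirement of (d).

Since $X$ contains $C_r\cup C_r$, we have $b_{rr}>0$. So $0=B_{2r}(y)=b_{rr}y_r^2$ gives $y_r=0$. As $2r+4<L$, it follows that
$$0=B_{2r+4}(y)=b_{r+2,r+2}\,y_{r+2}^2,$$
and so $b_{r+2,r+2}=0$. Thus (d) holds, a contradiction. This proves (5).

The vector $\tilde c$ is obtained by adding $s(C_L)\,t(C_L,U)\ge0$ to the last entry of the vector in (5). So $\tilde c\succeq0$, and $c\succeq0$ by Lemma 3. Recall that $c\succ0$ for unbalanced kernels.

**Class I or Class III.** Continue to assume that (a)–(d) fail. If the deck contains an even cycle, then $s(C_L)\,t(C_L,U)>0$ for $U\ne0$. The previous paragraph then gives $c\succ0$ for every $U\neq0$, so the deck is of Class I.

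If the deck contains no even cycle, then $L=\ell$ and $s(C_L)=0$. The test kernel with $\lambda=1$ and $x=y=0$ is non-zero. It has $\tilde c=0$ by (4), and hence $c=0$ by Lemma 3. So the deck is of Class III. ∎

## 5. The explicit twelve-term classification

We now write out Theorem 1 for $r=3$ and compare it with [2]. Define three forms in $(x_3,x_5)$:
$$q=s^4_{33}x_3^2+s^2_{35}x_3x_5+a_{55}x_5^2,\qquad q'=s^6_{33}x_3^2+s^4_{35}x_3x_5+s^2_{55}x_5^2,\qquad w=s^2_{37}x_3+a_{57}x_5 .$$
Put $\Delta=4s^4_{33}a_{55}-(s^2_{35})^2$. Recall that counts of graphs with more than $L$ edges are zero.

**Corollary 5.** *Suppose that $L\le12$. The deck is of Class II if and only if either (a) or (b) holds for one of the pairs $(3,5)$, $(3,7)$, $(3,9)$, $(5,7)$, or else $a_{33}=s^2_{33}=0$ and one of the following holds:*

1. *$\Delta<0$;*
2. *$q$ has a zero at which $q'<0$ or $w\ne0$;*
3. *$s^4_{33}=b_{55}=0<s(X)$.*

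*Proof.* We may assume that (a) fails. We have $Q_2=Q_4=0$ and
$$Q_6=a_{33}x_3^2,\quad Q_8=s^2_{33}x_3^2+a_{35}x_3x_5,\quad Q_{10}=q+a_{37}x_3x_7,\quad Q_{12}=q'+wx_7+a_{39}x_3x_9 .$$
If $x_3=0$, then $Q(x)=A(x)+s^2_{55}x_5^2\,\mathbf e\succeq0$. So a witness for (c) or (d) has $x_3\ne0$. Its existence forces $a_{33}=0$, hence $a_{35}=a_{37}=a_{39}=0$, and then $s^2_{33}=0$.

When $a_{33}=s^2_{33}=0$, the only entries of $Q$ that can be non-zero are $q$ and $q'+wx_7$. So (c) is equivalent to "1 or 2". If 1 fails and $b_{55}=0$, then $q=s^4_{33}x_3^2$. So when 1 fails, (d) is equivalent to 3. ∎

The three theorems of [2] follow by substitution. In each of them, a deck that is not of Class II is of Class I or III according to whether it contains an even cycle.

**Eight edges** [2, Theorem 18]. An 8-deck is of Class II exactly when it contains no $C_4$ or $C_6$ and (a) or (b) holds for the pair $(3,5)$.

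**Ten edges** [2, Theorem 23]. Suppose that the 8-edge subgraphs of a 10-deck form a deck of Class III. The 10-deck is of Class II exactly when (a) or (b) holds for $(3,7)$, or when $a_{33}=s^2_{33}=0$ and $\Delta<0$.

**Twelve edges** [2, Theorem 33]. Suppose that the 10-edge subgraphs of a 12-deck form a deck of Class III. Write (P) for "$a_{55}=0<a_{57}$ or $b_{55}=0<b_{57}$", and put $\zeta=(-2a_{55},\,s^2_{35})$. The last five rows below assume $a_{33}=s^2_{33}=0<b_{33}$, so that $\Delta\ge0$.

| Lemma of [2] | Case | Class II exactly when |
|---|---|---|
| 25 | $a_{33}>0$ | (P) |
| 26 | $b_{33}=0$ | $b_{39}>0$ or (P) |
| 27 | $a_{33}=0<s^2_{33}$ | $a_{39}>0$ or (P) |
| 28 | $s^4_{33}=a_{55}=0$ | $a_{39}>0$, (P), $s^2_{37}>0$, $(s^4_{35})^2>4s^6_{33}s^2_{55}$, or $b_{55}=0<s(X)$ |
| 29 | $s^4_{33}=0<a_{55}$ | $a_{39}>0$ or $s^2_{37}>0$ |
| 30 | $a_{55}=0<s^4_{33}$ | $a_{39}>0$ or (P) |
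| 31 | $s^4_{33}a_{55}>0$, $\Delta=0$ | $a_{39}>0$, $q'(\zeta)<0$, or $w(\zeta)\ne0$ |
| 32 | $\Delta>0$ | $a_{39}>0$ |

In the second row $b_{35}=b_{37}=0$. Hence $s(X)=0$ and $q,q',w$ do not involve $x_3$, so conditions 1–3 add nothing to (P). In the last five rows the zero set of $q$ is, respectively, the plane, the $x_3$-axis, the $x_5$-axis, the line spanned by $\zeta$, and the origin.

**Remark.** The criterion of Theorem 1 fails for $L=3r+5$. Consider the deck consisting of the single graph $G=C_{r+4}\cup D^1_{rr}$. None of (a)–(d) holds, and the relevant graphs are $C_r\cup C_r$, $C_r\cup C_{r+4}$ and $G$. Lemma 4 is valid for every $L$. Apply it with $\lambda=x_r=1$, $y_{r+4}=-1$ and all other coordinates zero. The three densities are $0$, $0$ and $-1$, so the deck is of Class II.
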